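\documentclass[aps,pra,amsmath,amssymb,amsfonts]{revtex4}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dist}{dist}
\newcommand{\T}{\mathcal T}
\newcommand{\Hel}{\mathcal H}
\newcommand{\y}{\mathbf y}
\newcommand{\p}{\mathbf p}

\begin{document}

\title{Exact Tricritical Point and First-Order Mott Transitions in the
Three-Body Constrained Attractive Bose-Hubbard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The transitions out of the two Mott states of attractive bosons with a
three-body constraint are treated rigorously on hypercubic lattices of
dimension $d\ge2$ and coordination number $z$. The tricritical point of
the filled state is shown to lie exactly at $zt=|U|/3$, $\mu=-|U|/3$.
The density is continuous at the transition for larger hopping, and it
has a true jump in the thermodynamic limit for slightly smaller hopping.
The empty state always gives way before its single-atom gap closes, and
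at weak attraction this transition is also of first order. The jumps and
the first-order lines are given, asymptotically exactly, in terms of a
three-body scattering constant.
\end{abstract}

\maketitle

Cold atoms in optical lattices realize Hubbard models with known and
adjustable parameters~\cite{Bloch}. Strong three-body loss adds a further
ingredient by suppressing triple occupancy of a site~\cite{Daley}.
Attractive bosons then no longer collapse. They can pair or form a
self-bound liquid, and their Mott transitions differ in kind from those
of repulsive bosons.

The model is
\begin{equation}
H=-t\sum_{\langle x,y\rangle}a_x^\dagger a_y
+\frac U2\sum_x n_x(n_x-1)-\mu\sum_x n_x ,\qquad a_x^{\dagger3}=0 ,
\label{H}
\end{equation}
with $t>0$ and $U<0$. The first sum runs over ordered pairs of neighbors
on a hypercubic lattice with $d\ge2$ and $z=2d$. Besides the Mott
insulators (MI) with $n=0$ and $n=2$, the model has an atomic superfluid
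(ASF) and a dimer superfluid~\cite{Daley,Diehl}. From an expansion in
$t/|U|$, Lee and Yang~\cite{LY} predicted a tricritical point on each
Mott boundary, where the MI-ASF transition changes from continuous to
first order. On the square lattice they found
$(t,\mu)/|U|\approx(0.071,-0.430)$ for $n=2$ and $(0.226,-0.903)$ for
$n=0$. Quantum Monte Carlo simulations by Bonnes and Wessel~\cite{BW}
placed the first point near $\mu/|U|\approx-0.3$ and showed no sign of
the second down to $\mu/|U|=-1.5$. They left the precise location and the
critical properties as open problems. Other treatments use the two-body
problem~\cite{Diehl}, diagonalization with up to four
particles~\cite{CNY}, or mean-field theory~\cite{Daley,MF}. In the
continuum, effective field theory puts a tricritical point at the zero of
the scattering length~\cite{EFT}, provided that the three-body
hypervolume~\cite{Tan} is positive. The rigorous results known to us
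concern the energy of dilute gases with three-body repulsion~\cite{NRT},
their stability against pair attraction~\cite{TV}, and the Mott phases
for $U>0$~\cite{FFU}. None of them gives a density jump. The obstacle is
that energy bounds with a nonzero error per particle cannot distinguish a
liquid from a dilute gas of very large clusters, whose density would rise
continuously.

Here we overcome this obstacle. Put $\gamma=(|U|-3zt)/t$ on the $n=2$
side and $\gamma=|U|/2t$ on the $n=0$ side. Let $g_2$ and $g_0$ be the
positive constants defined in Eq.~\eqref{g} below, and let $\simeq$ mean
that a ratio tends to one. We prove the following for the ground state in
the thermodynamic limit.

(i) For $zt\ge|U|/3$ the $n=2$ boundary is exactly $\mu_c=2zt-|U|$, and
the density is continuous there. At $zt=|U|/3$ one has
$2-n\simeq[(\mu_c-\mu)/6g_2t]^{1/2}$ as $\mu\uparrow\mu_c$.

(ii) For $zt<|U|/3$ on the $n=2$ side, and for every $t$ on the $n=0$
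side, the Mott state gives way while its single-particle gap is still
open.

(iii) There is a $\gamma_0(d)>0$ such that, on either side, the density
jumps at the Mott boundary whenever $0<\gamma<\gamma_0$. As $\gamma\to0$
the jump $\rho_c$ and the boundary obey
\begin{subequations}\label{main}
\begin{align}
n=2:&\quad \rho_c\simeq\frac{|U|-3zt}{2g_2t},
&\mu_c-2zt+|U|&\simeq\frac{(|U|-3zt)^2}{2g_2t},\\
n=0:&\quad \rho_c\simeq\frac{|U|}{4g_0t},
&\mu_c+zt&\simeq-\frac{U^2}{16g_0t}.
\end{align}
\end{subequations}

We first derive the effective potential, adapting the box method of Lieb
and Yngvason and the splitting of the kinetic energy of Lieb and
Seiringer~\cite{Lieb}. The jump then follows from a coarse-grained
Peierls argument, an idea used for classical fluids by Lebowitz, Mazel,
and Presutti~\cite{LMP}. Two further steps make it work for a Bose ground
state. One joins different wave functions along a surface of any shape at
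a small cost. The other locates the empty regions by a sequence of weak
measurements.

To treat both sides at once, we use the word \emph{particles} for the
atoms on the $n=0$ side and for the holes on the $n=2$ side. Let
$m_x\in\{0,1,2\}$ be their number at $x$, and let
$b=|0\rangle\langle1|+\lambda|1\rangle\langle2|$ in this basis. Then
$a=b$ with $\lambda^2=2$ for $n=0$, and $a^\dagger=\sqrt2\,b$ with
$\lambda^2=1/2$ for $n=2$. Writing $|A|^2=A^\dagger A$, we have
\begin{equation}
b^\dagger b=m-(2\lambda^{-2}-1)|b^2|^2,\qquad m/4\le b^\dagger b\le m .
\label{bb}
\end{equation}
Completing the square on every bond gives $H=tK$ for $n=0$ and
$H=2tK+\text{const}$ for $n=2$, where
\begin{equation}
K=D-\gamma Q+\nu N,\qquad D=\sum_{\text{bonds }xy}|b_x-b_y|^2,\qquad
Q=\sum_x|b_x^2|^2,\qquad N=\sum_xm_x .
\end{equation}
The single-particle gap is $\nu=-(\mu+zt)/t$ for $n=0$ and
$\nu=(\mu+|U|-2zt)/2t$ for $n=2$.

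We work on a torus $\Lambda$ whose side $L$ is a large power of two, with
distances in the maximum norm. The ground-state energy of $K$ per site
converges to a concave function $e(\nu)\le0$. The Mott boundary $\nu_c$
is the point below which $e<0$. The particle density is $\rho=e'(\nu)$,
and $\rho_c=e'(\nu_c-0)$. A subscript, as in $K_B$, keeps only the sites
and bonds inside $B$, so that $K_{B\cup B'}\ge K_B+K_{B'}$ for disjoint
sets. In estimates, observables stand for their expectation values. The
positive constants $C$ and $c$ depend only on $d$.

By a \emph{box} we mean a cube whose side $\ell$ is a power of two, or a
domino of two adjacent such cubes. Write a real wave function as
$\psi(\eta)=\lambda^{-n_2(\eta)}f(\eta)$, where $n_2(\eta)$ counts the
multiply occupied sites of the configuration $\eta$. Set $f=0$ when three
particles coincide. Then
$(b_x\psi)(\eta)=\lambda^{-n_2(\eta)}f(\eta+x)$. For $N$ particles in a
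box $B$, regard $f$ as a symmetric function of their positions. Put
$w=(2/\lambda^2)^{n_2}$, let $\av$ be the uniform average over positions,
and normalize $\av(wf^2)=1$. With $\y$ denoting the other particles,
\begin{equation}
D_B=\frac N{|B|}\sum_{\text{bonds }xx'}
\av_{\y}w(\y)[f(x,\y)-f(x',\y)]^2,\qquad
Q_B=\frac{N(N-1)}{|B|}\av_{x,\y}w(\y)f(x,x,\y)^2 .
\label{label}
\end{equation}
Adding one particle multiplies $w$ by a factor between 1 and 4. The
three-body constant is
\begin{equation}
g=\inf_\Phi\frac12\sum_{i=1}^d\sum_{y,y'\in\mathbb Z^d}
w(y,y')[\Phi(0,y,y')-\Phi(e_i,y,y')]^2 .
\label{g}
\end{equation}
Here $e_i$ are the unit vectors, and $\Phi$ is symmetric, translation
invariant, zero on coinciding triples, and equal to one on triples of
large diameter. For $n=0$ we have $w=1$, and Fourier transformation gives
\begin{equation}
\frac1{g_0}=6\int\frac{d\p\,d\p'}{(2\pi)^{2d}}\,
\frac1{\varepsilon_\p+\varepsilon_{\p'}+\varepsilon_{\p+\p'}},\qquad
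\varepsilon_\p=2\sum_i(1-\cos p_i).
\end{equation}
The integral converges for $d\ge2$. For $n=2$ the bounds on $w$ give
$g_0\le g_2\le4g_0$.

We need two local exclusion bounds, which are lattice analogs of those in
Ref.~\cite{TV}:
\begin{align}
D_B&\ge cN^3/|B|^2 &&(N\ge3),\label{cubic}\\
sQ_B&\le\tfrac12D_B+Cs^2N_B &&(s|B|\ge1).\label{Qbound}
\end{align}
To prove them, extend a function $F$ on $B^3$ periodically by reflection
in the walls. For finitely supported $\chi$ let
$\|\chi\|^2=\int d\p\,d\p'\,|\hat\chi|^2/(\varepsilon_\p+\varepsilon_{\p'})$.
The Cauchy-Schwarz inequality at fixed total momentum gives, as
$\ell\to\infty$,
\begin{equation}
\av_x\Big|\sum_{y,y'}\chi(y,y')[F(x,x+y,x+y')-\av F]\Big|^2
\le C|B|^2[\|\chi\|^2+o(1)]\av|\nabla F|^2 .
\label{trace}
\end{equation}
Indeed, the sum over relative momenta is bounded by a Riemann sum for
$\|\chi\|^2$, apart from the term $\p=\p'=0$, which is
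$O(\ell^2)=o(|B|^2)$. If $F$ vanishes on coinciding triples,
Eq.~\eqref{trace} with $\chi$ supported at the origin and the
Poincar\'e inequality give $\av F^2\le C|B|^2\av|\nabla F|^2$ for all
$\ell$. Applied to three of the particles, with the others fixed, this
yields $D_B\ge cN/|B|^2$ for $N\ge3$. For $N\ge6$, cut $B$ into the
smallest equal dyadic cubes that hold at least three particles on
average. They have volume at most $C|B|/N$, and at least $N/3$ particles
lie in cubes holding three or more. This proves Eq.~\eqref{cubic}.

For Eq.~\eqref{Qbound}, note that $Q_B$ is the sum of $(b_x\psi)(\eta)^2$
over $\eta$ and the at most $N-1$ sites $x$ occupied in $\eta$. The
Poincar\'e inequality in $x$ gives $Q_B\le2N(N-1)/|B|+C\ell^2D_B$. If
$s\ell^2$ is small and $s|B|\ge c$, Eq.~\eqref{Qbound} follows directly
for $N\le2$ and from Eq.~\eqref{cubic} for $N\ge3$. Larger boxes are cut
into cubes of side about $cs^{-1/2}$, whose volume is at least $c/s$
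because $d\ge2$. For $s\ge c$ the bound $Q\le N$ suffices.

The \emph{continuous} transition can now be settled. The product state
with on-site amplitudes $(1,u,u^2/\lambda)$ has energy
$\nu u^2-\gamma u^4+O(u^6+|\nu|u^4)$ per site. Hence $e(\nu)<0$ for
$\nu<0$. If $\gamma\le0$, then $K\ge D+\nu N$, so $\nu_c=0$, and
Eq.~\eqref{cubic} with $B=\Lambda$ gives $\rho\le C|\nu|^{1/2}$. This is
the first part of (i). If $\gamma>0$, the product state gives $e(0)<0$,
so $\nu_c>0$. This is (ii).

We next derive the \emph{effective potential}. For a domino
$B=\sigma\cup\sigma'$ define the long-wavelength kinetic energy
$\Delta_B=\ell^{-2-d}|\sum_{x\in\sigma}b_x-\sum_{x\in\sigma'}b_x|^2$, and
put $\Delta_B=0$ for a cube. The difference of sums is a combination of
at most $2\ell^d$ bond differences with coefficients at most $\ell$, so
$\Delta_B\le2D_B$. We claim that, for fixed $N$ and states with
$D_B=O(|B|^{-2})$ as $\ell\to\infty$,
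\begin{equation}
Q_B=\frac{N(N-1)+o(1)}{|B|},\qquad
D_B\ge\frac{\Delta_B}4+\frac{gN(N-1)(N-2)-o(1)}{|B|^2}.
\label{few}
\end{equation}
The weight $w$ is bounded and equals one except on a vanishing fraction
of configurations. The Poincar\'e inequality therefore gives $f\to1$ in
mean square, after a choice of sign. Summing gradients along a path gives
$\av_\y\max_x|f(x,\y)-\av_xf(x,\y)|^2\le C\ell|B|D_B\to0$. Thus
$f(x,x,\y)\to1$ in mean square as well, which proves the first relation.

For the second, call a term of $D_B$ in Eq.~\eqref{label} near if a
particle of $\y$ lies within a fixed distance $R$ of $x$, and far
otherwise. Each $\y$ has at most $CNR^d$ near bonds, so Cauchy-Schwarz
gives $\Delta_B\le4D_{\rm far}+o(1)D_{\rm near}$. For $N\ge3$ let
$\Phi_\ell(y_1,y_2,y_3)=\av_{x,\y}f(x+y_1,x+y_2,x+y_3,\y)$. By
Eq.~\eqref{trace} the function being averaged is bounded in mean square.
Omitting a vanishing fraction of the points $(x,\y)$ thus changes
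$\Phi_\ell$ by $o(1)$. Every subsequence has a pointwise limit point
$\Phi$, which is symmetric, translation invariant, and zero on coinciding
triples. Equation~\eqref{trace} also gives
$|\sum\chi\,(\Phi-1)|\le\text{const}\,\|\chi\|$ for all $\chi$. By
duality, $\Phi-1$ is a limit in Dirichlet norm of finitely supported
functions of the relative coordinates. Its energy in Eq.~\eqref{g} is
therefore at least $g$. Now keep in $D_{\rm near}$ the terms with $x$
farther than $R$ from the walls and exactly two particles of $\y$ within
$R$ of $x$. There are $(N-1)(N-2)/2$ choices of this pair. Apply Jensen's
inequality to the average over $x$ and the remaining particles, and let
$\ell\to\infty$ and then $R\to\infty$. This proves Eq.~\eqref{few}.

From here on $o(\cdot)$ refers to $\gamma\to0^+$ and is uniform in $L$
and in the state. Put
\begin{equation}
\rho_*=u_*^2=\frac\gamma{2g},\qquad\nu_*=\frac{\gamma^2}{4g},
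\qquad\text{so that}\qquad
g\rho^3-\gamma\rho^2+\nu_*\rho=g\rho(\rho-\rho_*)^2 .
\end{equation}
Take $\nu=\nu_*$ and a box with $\gamma|B|$ large but bounded, and fix a
large constant $C_0$. If $D_B>C_0\gamma^2N$, Eq.~\eqref{Qbound} gives
$K_B\ge D_B/4$. By Eq.~\eqref{cubic} this is at least
$c[\Delta_B+N(N/|B|-\rho_*)^2]$. Otherwise Eq.~\eqref{cubic} gives
$N\le C\gamma|B|$, and Eq.~\eqref{few} applies. It gives the same lower
bound with an error $[C/(\gamma|B|)+o(1)]\gamma^2N$. We may therefore
divide $\Lambda$ into dyadic cubes, called \emph{tiles}, whose side
$\ell_0$ satisfies $\gamma\ell_0^d\to\infty$ so slowly that
$\gamma\ell_0\to0$ and
\begin{equation}
X_B\equiv K_B+\tau\gamma^2N_B\ge c[\Delta_B+N_B(N_B/|B|-\rho_*)^2]
\label{tile}
\end{equation}
for every tile and every domino of tiles, with some $\tau=o(1)$. After
enlarging $\tau$, this holds for any $\nu=\nu_*+o(\gamma^2)$, which we
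assume below. On unions of tiles the \emph{excess energy} $X$ is
nonnegative and superadditive, hence increasing. Consequently, a sum of
$X_B$ over sets that each meet a bounded number of the others is at most
$C$ times $X$ of their union.

A matching upper bound holds on any set $S$ of sites. Let
$0\le u_x=O(\gamma^{1/2})$ be a profile with $u_x-u_y=o(\gamma^{1/2})$ on
bonds. Then some nonnegative wave function on $S$ has density
$u_x^2+o(\gamma)$ and
\begin{equation}
K_S\le\sum_{\rm bonds}(u_x-u_y)^2+\sum_xgu_x^2(u_x^2-\rho_*)^2
+o(\gamma^3)|S|,\qquad |b_x-u_x|^2=o(\gamma^2).
\label{trial}
\end{equation}
To see this, take $f\propto\prod_xu_x^{m_x}\prod_{\rm triples}\Phi$ with
$\Phi$ nearly optimal in Eq.~\eqref{g} and truncated to $[0,1]$. Then
$b_x\psi=u_xJ_x\psi$, where $J_x$ is the product of $\Phi(x,y,y')$ over
pairs of particles. Since $\Phi\le1$, the probability of a configuration
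$\zeta$ in a finite window is at most
$\lambda^{-2n_2(\zeta)}\prod_xu_x^{2\zeta_x}$. Thus $J_x\ne1$ has
probability $O(\gamma^2)$, and three particles near $x$ have probability
$O(\gamma^3)$. It follows that $u_x^2\sum_i(J_x-J_{x+e_i})^2$ is at most
$u_x^6$ times the energy of $\Phi$, plus $o(\gamma^3)$. The cross term
with $u_x-u_{x+e_i}$ is $o(\gamma^3)$. Also
$|b_x^2|^2=u_x^4+O(\gamma^3)$ and $m_x=u_x^2+O(\gamma^2)$. Letting the
energy of $\Phi$ tend slowly to $g$ proves Eq.~\eqref{trial}.

At $\gamma=0$ the same lower and upper bounds apply with $|\nu|^{1/2}$ as
the small parameter. They give
$e(\nu)\simeq\min_\rho(g\rho^3+\nu\rho)$ as $\nu\uparrow0$. Concavity
allows this to be differentiated, so $\rho\simeq(|\nu|/3g)^{1/2}$. This
completes (i).

We turn to the \emph{first-order} transition, and show first that a
region of small excess energy is either nearly empty or nearly uniform.
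Divide $\Lambda$ into dyadic \emph{cells} of side $\xi$, with
$1\le\gamma\xi<2$, and let $\omega=\gamma^3\xi^d$ be the energy scale of
a cell. Put $v_B=(N_B/|B|)^{1/2}$, and let $v(x)=v_\sigma$ for $x$ in the
tile $\sigma$. Equations~\eqref{Qbound} and \eqref{tile} give, for any
union $B$ of tiles,
\begin{equation}
\sum_{x\in B}v^2(v^2-\rho_*)^2\le CX_B,\qquad
D_B+\gamma Q_B+\gamma^2N_B+\sum_{x\in B}v^6\le C(X_B+\gamma^3|B|).
\label{apriori}
\end{equation}
Now let $B$ be a cube or domino made of tiles, whose side $\ell$ is a
fixed multiple or fraction of $\xi$. Let $\bar b$ be the mean of $b_x$
over $B$, and $Z_B=\sum_{x\in B}|b_x-\bar b|^2$. The Poincar\'e
inequalities within and between tiles give
$Z_B\le C\ell_0^2D_B+C\ell^2\sum\Delta$, where the sum runs over the
dominoes of tiles in $B$. Since $D_B\le2X_B+C\gamma^2N_B$,
\begin{equation}
\ell^{-2}Z_B\le CX_B+o(\gamma^2)N_B .
\label{Z}
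\end{equation}

This also controls density fluctuations. Let two tiles $\sigma,\sigma'$
of $B$ hold $N$ and $N'$ particles. Put
$A(\eta)=\sum_{x\in\sigma}(b_x\psi)(\eta)^2$, define $A'$ likewise, and
let $W=\langle(N-N')^2/(N+N')\rangle$, with $0/0=0$. Then
\begin{equation}
\Big\langle\frac{N-N'}{N+N'}
\Big(\sum_\sigma b^\dagger b-\sum_{\sigma'}b^\dagger b\Big)\Big\rangle
=\sum_\eta\frac{(N-N')(A-A')+A+A'}{N+N'+1}.
\end{equation}
By Eq.~\eqref{bb} the left side is at least $W-3Q_{\sigma\cup\sigma'}$.
By Cauchy-Schwarz and $(N-N')^2\le2(N-N'\pm1)^2+2$, the right side is at
most $1+2[(W+1)\sum_\eta(\sqrt A-\sqrt{A'})^2]^{1/2}$. Hence
\[
(\sqrt N-\sqrt{N'})^2\le W\le
C\Big(1+Q_{\sigma\cup\sigma'}+\sum_{x\in\sigma\cup\sigma'}|b_x-\bar b|^2\Big).
\]
Sum over $\sigma$ and average over $\sigma'$. As $B$ contains only
$o(\gamma|B|)$ tiles, Eqs.~\eqref{apriori} and \eqref{Z} give
\begin{equation}
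\ell^{-2}\sum_{x\in B}(v-v_B)^2\le CX_B+o(\gamma^3)|B| .
\label{var}
\end{equation}
Here $C$ does not depend on the ratio $\ell/\xi$.

For a cell $\alpha$, let $\alpha^*$ be the cube formed by the $3^d$ cells
that touch it, itself included. Equations~\eqref{apriori} and \eqref{var}
imply
\begin{equation}
\gamma^2\Big\langle\min_{u\in\{0,u_*\}}\sum_{x\in\alpha^*}(v-u)^2
\Big\rangle\le CX_{\alpha^*}+o(\omega).
\label{well}
\end{equation}
To tell the two cases apart, define a smoothed particle number and the
probability that it is low,
\begin{equation}
M_\alpha=\sum_x\varphi_xm_x,\qquad
\varphi_x=[1-\dist(x,\alpha)/\xi]_+^2,\qquad
P_\alpha=\text{Prob}(M_\alpha<N_1),\qquad N_1=\rho_*\xi^d/100 .
\end{equation}
A configuration with $M_\alpha\ge N_1$ has $\sum_{\alpha^*}v^2\ge N_1$,
and so $\sum_{\alpha^*}(v-u_*)^2\le C\sum_{\alpha^*}v^2$. Thus
Eq.~\eqref{well} gives
\begin{equation}
\gamma^2\sum_{x\in\alpha^*}(v-u_*)^2\le
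C(X_{\alpha^*}+\omega P_\alpha)+o(\omega).
\label{liquid}
\end{equation}
For nearly empty cells there is a bound with no additive error:
\begin{equation}
X_\alpha\ge c\gamma^2N_\alpha\qquad
\text{in states supported on }N_\alpha\le2N_1 .
\label{vacuum}
\end{equation}
Indeed, call a tile dense if its density is at least $\rho_*/2$. After
one particle is removed, a dense tile still has density at least
$\rho_*/3$, and such tiles fill at most $6\%$ of $\alpha$. Splitting
$b_x=(b_x-\bar b)+\bar b$ bounds the sum of $b^\dagger b$ over dense
tiles by $2Z_\alpha+0.12N_\alpha$. By Eq.~\eqref{bb} they hold at most
$8Z_\alpha+0.48N_\alpha$ particles. The other tiles hold at most
$CX_\alpha/\gamma^2$ by Eq.~\eqref{apriori}. Equation~\eqref{Z} now gives
Eq.~\eqref{vacuum}.

The next step is to \emph{join two states}. For a union $\Omega$ of
cells, let $E(\Omega)$ be the lowest eigenvalue of
$K_\Omega+2\sum|b_x-u_*|^2$, with one term for each bond that leaves
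$\Omega$ from $x$. Since $|b_x-b_y|^2\le2|b_x-u_*|^2+2|b_y-u_*|^2$, the
ground-state energy $E_0$ of $K$ on $\Lambda$ satisfies
\begin{equation}
E_0\le E(\Omega)+E(\Omega^c).
\label{join}
\end{equation}
Let $\Gamma$ be the set of cells touching both $\Omega$ and $\Omega^c$,
and let $\Gamma^*=\bigcup_{\alpha\in\Gamma}\alpha^*$. We claim that, for
every nonnegative wave function on $\Lambda$,
\begin{equation}
E(\Omega)\le K_\Omega+C_1X_{\Gamma^*}
+C_1\omega\sum_{\alpha\in\Gamma}[P_\alpha+o(1)],
\label{pin}
\end{equation}
where $C_1$ depends only on $d$.

To prove this we build a trial state on $\Omega$. Fix a large power of
two $k$ and divide the cells into \emph{blocks} $\beta$ of side
$\ell=\xi/k$. The constants $C$ below do not depend on $k$. Put
$h(x)=\dist(x,\Omega^c)$. We distinguish the outer region
$O=\{h\le\xi/2\}$, the shell $\{\xi/2<h\le\xi/2+2\ell\}$, and the
remaining inner region. All three are unions of blocks. We condition on
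the configuration in $O$, construct a state for each outcome, and average
the energies at the end. This conditioning preserves the average of every
term of $K$ that does not involve $O$.

For $x$ in $O$ or in the shell, let $\tilde v_x$ be the mean of
$\min(v_\beta,\sqrt k\,u_*)$ over the blocks $\beta\subset O$, with
weights $[4\ell-\dist(x,\beta)]_+$. The profile
\[
u_x=u_*+\min(1,2h(x)/\xi)\,(\tilde v_x-u_*)
\]
interpolates between $u_*$ outside $\Omega$ and the observed amplitude
near the shell. On a bond it obeys
\[
|u_x-u_y|\le C\ell^{-1}{\sum}'|v_\beta-v_{\beta'}|
+C\xi^{-1}{\sum}'|v_\beta-u_*| ,
\]
where primed sums run over adjacent pairs of blocks, or over blocks,
within $6\ell$ of $x$. The first sum is controlled by Eq.~\eqref{var} for
dominoes of blocks, and the second by Eq.~\eqref{liquid}. Furthermore,
$u^2(u^2-\rho_*)^2\le C[\gamma^2(u-u_*)^2+(u-u_*)_+^6]$. By Jensen's
inequality the sum of the right side is at most $C$ times the same sum
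for $v$ on $\Gamma$, which is controlled by Eqs.~\eqref{liquid} and
\eqref{apriori}. Summing over $O\cap\Omega$ and the shell, we get on
average
\begin{equation}
\sum(u_x-u_y)^2+\sum gu_x^2(u_x^2-\rho_*)^2\le
CX_{\Gamma^*}+C\omega\sum_{\alpha\in\Gamma}[P_\alpha+o(1)].
\label{profile}
\end{equation}
On $O\cap\Omega$ we use the state of Eq.~\eqref{trial} with this profile.

On the rest of $\Omega$, let $p$ be the conditional distribution of the
configuration. We replace $\sqrt p$ by $\sqrt{\T p}$, where the Markov
kernel $\T$ gradually exchanges the particles in the shell for fresh
ones. Let $\theta_x=0$ for $h\le\xi/2+\ell$, let it rise linearly in $h$
to $\pi/2$ at $h=\xi/2+2\ell$, and let it stay there beyond. Put
$\kappa=\sin^2\theta_x$ and $r=(1-\kappa)u_x^2$. The kernel acts
independently on each site, with transition probabilities
\begin{align*}
\T(1|0)&=r,&\lambda^2\T(2|0)&=r^2,\\
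\T(1|1)&=\kappa+(1-\kappa)r,&\lambda^2\T(2|1)&=2\kappa r+r^2,\\
\T(1|2)&=\lambda^2\kappa(1-\kappa)+(1-\kappa)^2r,&
\lambda^2\T(2|2)&=\lambda^2\kappa^2+(1-\kappa)^2r^2 .
\end{align*}
The remaining probabilities are $\T(0|0)=1+O(u_x^2)$,
$\T(0|1)=(1-\kappa)[1+O(u_x^2)]$, and $\T(0|2)$, which is nonnegative
because $\lambda^2\le2$. For $\kappa=1$ the kernel is the identity. For
$\kappa=0$ it forgets its input, and the output has
$|b_x-u_x|^2=O(u_x^6)$.

Put $q_x=(b_x\sqrt p)^2$ and
$\Hel(q,q')=\sum_\eta(\sqrt q-\sqrt{q'})^2$, so that a bond has energy
$\Hel(q_x,q_y)$. This squared Hellinger distance is jointly convex and
does not increase under Markov kernels. We compare
$q_x'=(b_x\sqrt{\T p})^2$ with $\tilde q_x=\T(\kappa q_x+rp)$. Apply the
kernels at all other sites first, and let $p_0,p_1,p_2$ be the resulting
weights for $m_x=0,1,2$. Then
\[
q'_x=\Big(\sum_m\T(1|m)p_m,\ \lambda^2\sum_m\T(2|m)p_m,\ 0\Big),\qquad
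\tilde q_x=\T_x(\kappa p_1+rp_0,\ \kappa\lambda^2p_2+rp_1,\ rp_2).
\]
Inserting the table shows that the components agree up to
$O(u_x^6p_0+u_x^4p_1+u_x^2p_2)$, except for an additional factor
$1+O(u_x^2)$ in the first. Hence
\begin{equation}
\Hel(q'_x,\tilde q_x)\le C(u_x^6+u_x^4m_x+u_x^2|b_x^2|^2),
\label{kernel}
\end{equation}
and $q_x'=\T q_x$ exactly when $\kappa=1$. For $A,A'\ge0$, the function
$(A^2\sin^2\theta+A'^2\cos^2\theta)^{1/2}$ has Lipschitz constant 1 in
$A$ and in $A'$, and $|A-A'|$ in $\theta$. Therefore, on a bond,
\begin{equation}
\Hel(\tilde q_x,\tilde q_y)\le3\Hel(q_x,q_y)+3(u_x-u_y)^2
+C\ell^{-2}\Hel(\T q_x,u_x^2\T p).
\label{bond}
\end{equation}
To bound the last term, choose a shell block $\beta$ with $\theta=0$ that
touches the block of $x$. For $y\in\beta$ the kernel forgets $m_y$, so
$\T q_y=\T(b_y^\dagger b_y\,p)$. The triangle inequality and the two
properties of $\Hel$ give
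\begin{equation}
\Hel(\T q_x,u_x^2\T p)\le2\av_{y\in\beta}\Hel(q_x,q_y)
+2\big\langle[(\av_{y\in\beta}b_y^\dagger b_y)^{1/2}-u_x]^2\big\rangle .
\label{phase}
\end{equation}
Multiply by $\ell^{-2}$, sum over $x$ in one block, and average over the
configuration in $O$. By the Poincar\'e inequality, Eq.~\eqref{bb}, and
the definition of $u$, the result is at most
\[
C\Big[D_{B}+\ell^{-2}Q_{B}+\ell^{d-2}{\sum}'(v_\beta-v_{\beta'})^2
+\ell^{d-2}{\sum}'(v_\beta-\sqrt k\,u_*)_+^2\Big],
\]
where $B$ consists of the blocks within $7\ell$. Since
$\ell^{-2}(v_\beta-\sqrt k\,u_*)_+^2\le Cv_\beta^6$,
Eqs.~\eqref{apriori} and \eqref{var} bound this by
$C(X_B+\gamma^3\ell^d)$. The same bound holds for the block sum of
Eq.~\eqref{kernel}. There we apply Eq.~\eqref{Qbound} to the conditional
state with $s=\gamma+\max u_x^2$, and use
$s^2N_\beta\le(s^3+v_\beta^6)\ell^d$. It also holds for the first term of
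Eq.~\eqref{bond}, and for $\nu N$, since $\T$ raises the mean of $m_x$ by
at most $Cu_x^2$. The attraction in the shell can be dropped. The shell
has volume at most $C\xi^d\#\Gamma/k$, where $\#$ counts cells. Apart
from terms already in Eq.~\eqref{profile}, its energy is therefore at
most $CX_{\Gamma^*}+C\omega\#\Gamma/k$.

Two contributions remain. First, at most $C\xi^{d-1}\#\Gamma$ bonds leave
$\Omega$ or join $O$ to the shell. Their ends in $\Omega$ have
$|b_x-u_x|^2=o(\gamma^2)$, so they add $o(\omega)\#\Gamma$ and a multiple
of Eq.~\eqref{profile}. Second, the energy of the inner region has not
increased. Its original value is at most
$K_\Omega+\tau\gamma^2N_\Gamma$, because $X\ge0$ on the rest of $\Omega$,
and Eq.~\eqref{apriori} bounds $N_\Gamma$. Adding everything and letting
$k\to\infty$ slowly as $\gamma\to0$ proves Eq.~\eqref{pin}.

We can now carry out the \emph{Peierls argument}. Fix a small $\delta>0$.
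On $\Lambda$ choose $\nu=\nu_L$ so that a mixture of ground states has
density $(1-\delta)\rho_*$, and average it over translations. The square
root $\Psi$ of its diagonal is again a ground state, since the
off-diagonal elements of $K$ are nonpositive. Equation~\eqref{tile} at
$\nu_*$ gives
$E_0/|\Lambda|\ge[\nu_L-\nu_*-o(\gamma^2)](1-\delta)\rho_*$. On the other
hand $E_0\le0$, and Eq.~\eqref{trial} with $u=u_*$ gives
$E_0/|\Lambda|\le(\nu_L-\nu_*)\rho_*[1+o(1)]+o(\gamma^3)$. Together these
force $\nu_L=\nu_*+o(\gamma^2)$, so all the preceding estimates apply.
In the state $\Psi$ we have, for every union $\Omega$ of cells,
\begin{equation}
K_\Omega\le E_0|\Omega|/|\Lambda|,\qquad
X_\Omega\le o(\omega)\#\Omega,\qquad P_\alpha=\delta+o(1).
\label{ref}
\end{equation}
The first two relations follow from translation invariance. The third
follows from Eq.~\eqref{well}: $v$ is close in mean square to $0$ or to
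$u_*$ throughout $\alpha^*$, and the mean density fixes the two
probabilities. Our aim is to show that
\begin{equation}
-\omega\le E_0\le0\qquad\text{for all large }L .
\label{goal}
\end{equation}

To locate the empty regions, let $\vartheta(M)$ be $0$ for $M\le N_1$,
$\pi/2$ for $M\ge2N_1$, and linear in between. \emph{Measuring} a cell
$\alpha$ replaces $\psi$ by $\psi\cos\vartheta(M_\alpha)$ or by
$\psi\sin\vartheta(M_\alpha)$, normalized, with probabilities given by
the squared norms. We label the cell \emph{empty} or \emph{liquid},
respectively. From then on an empty cell has $N_\alpha\le2N_1$ and a
liquid cell has $P_\alpha=0$. The averages of diagonal observables are
unchanged. By the IMS localization formula~\cite{IMS}, the mean energy
rises by
\[
2\sum_{\text{bonds}}\sum_\eta(b_x\psi)(\eta)\,(b_y\psi)(\eta)
\{1-\cos[\vartheta(M_\alpha+\varphi_x)-\vartheta(M_\alpha+\varphi_y)]\}.
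\]
Since $(\varphi_x-\varphi_y)^2\le C\xi^{-2}(\varphi_x+\xi^{-2})$ near
$\alpha$ and $N_1\ge c\xi^{d-1}$, this is at most
\begin{equation}
\frac C{N_1\xi^2}\,\text{Prob}(M_\alpha>N_1-1)
=o(\omega)\,\text{Prob}(M_\alpha>N_1-1).
\label{cost}
\end{equation}

Measuring every cell would cost an extensive energy, so we proceed
adaptively, starting from $\Psi$. If an unmeasured cell touches an empty
cell, we measure it. Otherwise, if an unmeasured cell has
$P_\alpha\ge\delta/2$ in the current state, we measure it and call it a
seed. If neither exists, we stop. Let $V$ be the final union of empty
cells, and $I$ the set of other cells touching $V$. All cells of $I$ are
liquid, and $P_\alpha<\delta/2$ for every cell outside $V$. With
$\mathbb E$ denoting the average over outcomes, Eq.~\eqref{ref} gives
$\delta+o(1)\le\text{Prob}(\alpha\subset V)+\delta/2$. Thus
\begin{equation}
\mathbb E|V|\ge\delta|\Lambda|/3 .
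\label{Vsize}
\end{equation}

Consider one final state. Let $S_j$ be $V$ together with $j$ surrounding
layers of cells, and put $Y_j=X_{S_j}$. For $\alpha\in I$ we have
$P_\alpha=0$, while $\alpha^*$ contains an empty cell.
Equation~\eqref{liquid} then gives $X_{\alpha^*}\ge c\omega$. Together
with Eq.~\eqref{vacuum}, this yields the interface bound
\begin{equation}
Y_2\ge c(\omega\,\#I+\gamma^2N_V).
\label{interface}
\end{equation}
Let $j$ be the first of $4,8,12,\dots$ for which
$C_1(Y_{j+2}-Y_{j-2})\le Y_{j-2}/2$. It exists because the torus is
finite. By this choice $Y_j\ge[1+1/(2C_1)]^{j/4-1}Y_2$, whereas
$S_{j+1}\setminus V$ has at most $(2j+1)^d\#I$ cells. The exponential
dominates the power, so
\begin{equation}
\omega\,\#(S_{j+1}\setminus V)\le CY_j,\qquad\gamma^2N_{S_j}\le CY_j .
\label{growth}
\end{equation}
The second bound also uses Eqs.~\eqref{apriori} and \eqref{interface}.

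We now refill $S_j$ with a copy of the ground state. That is, we apply
Eq.~\eqref{pin} to $S_j^c$ with the final state, and to $S_j$ with
$\Psi$. In both cases $\Gamma\subset S_{j+1}\setminus V$ and
$\Gamma^*\subset S_{j+2}\setminus S_{j-2}$. In the final state, therefore,
$C_1X_{\Gamma^*}\le Y_j/2$. Equations~\eqref{join}, \eqref{ref}, and
\eqref{growth} give
\[
E_0\le K_{S_j^c}+E_0|S_j|/|\Lambda|+[\tfrac12+C\delta+o(1)]Y_j .
\]
The energy of the final state is
$K\ge K_{S_j^c}+K_{S_j}\ge K_{S_j^c}+[1-o(1)]Y_j$. Take $\delta$ small
and then $\gamma$ small. As $E_0\le0$ and $V\subset S_j$, we obtain
\begin{equation}
K\ge E_0(1-|V|/|\Lambda|)+Y_2/4 .
\label{branch}
\end{equation}
This includes the cases $V=\emptyset$ and $S_j=\Lambda$, where $\Gamma$
is empty.

It remains to add up the costs in Eq.~\eqref{cost}. A seed is labeled
empty with probability at least $\delta/2$. It then starts a new
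connected component of $V$, because the earlier components are already
surrounded by liquid cells. There are at most $3^d\#I+1$ components, so
the mean number of seeds is at most $(2/\delta)\mathbb E(3^d\#I+1)$.
Every liquid cell is a seed or belongs to $I$. At most $3^d\#I$ empty
cells touch $I$. Every other empty cell has $\alpha^*\subset V$, so in
any configuration at most $CN_V/N_1$ of them have $M_\alpha>N_1-1$. By
Eq.~\eqref{interface}, the total cost is $o(1)(\mathbb EY_2+\omega)$ at
fixed $\delta$. Averaging Eq.~\eqref{branch} now gives
\[
E_0+o(1)(\mathbb EY_2+\omega)\ge
E_0(1-\mathbb E|V|/|\Lambda|)+\mathbb EY_2/4 .
\]
Hence $E_0\,\mathbb E|V|/|\Lambda|\ge-o(\omega)$, and Eq.~\eqref{Vsize}
proves Eq.~\eqref{goal} for all sufficiently small $\gamma$.

Keep such a $\gamma$ fixed and let $L\to\infty$ along a subsequence with
$\nu_L\to\bar\nu$. Equation~\eqref{goal} gives $e(\bar\nu)=0$ exactly.
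Using $\Psi$ as a trial state gives
$e(\nu)\le(\nu-\bar\nu)(1-\delta)\rho_*$ for $\nu<\bar\nu$. Therefore
\[
\nu_c=\bar\nu\simeq\gamma^2/4g,\qquad\rho_c\ge(1-\delta)\rho_*>0 .
\]
Conversely, Eq.~\eqref{tile} and Jensen's inequality give
$c(\rho-\rho_*)_+^3\le\tau\gamma^2\rho$ in any ground state near $\nu_c$,
so $\rho_c\le[1+o(1)]\rho_*$. Since $\delta$ can be arbitrarily small,
$\rho_c\simeq\gamma/2g$. Returning to the original variables gives
Eq.~\eqref{main} and completes the proof of (iii).

By (i) and (iii), the continuous and first-order parts of the $n=2$
boundary meet at
\begin{equation}
(t_{\rm T},\mu_{\rm T})/|U|=(1/3z,\,-1/3).
\end{equation}
This is where the quartic term in the energy of the product state
vanishes, so fluctuations do not move the point from its Gutzwiller
position. They do renormalize the amplitudes in Eq.~\eqref{main} through
$g$. On the square lattice the point is $(1/12,-1/3)$, consistent with
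the Monte Carlo estimate~\cite{BW}. On the cubic lattice it is
$(1/18,-1/3)$, which replaces the value $(0.045,-0.456)$ of
Ref.~\cite{LY}. By (ii), the line $\mu=-zt$ lies strictly outside the
empty phase for every $t$. The continuous $n=0$ MI-ASF line of
Ref.~\cite{LY}, and the tricritical point on it, therefore do not occur.
This explains why the simulations did not find them.

In conclusion, we have located the tricritical point of the constrained
attractive Bose-Hubbard model exactly in every dimension $d\ge2$. We have
proved that a line of true density jumps starts there, and that the
transition out of the empty state is of first order at weak attraction.
The jump opens linearly, the boundary shifts quadratically, and the
tricritical density follows a square-root law. On each side the
amplitudes are fixed by one three-body constant. The proof gives no
numerical value for $\gamma_0$, and it does not address long-range order
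in the liquid or the critical end points at stronger attraction. The
predicted jump concerns only the density, so it can be sought in
site-resolved images of a trapped lattice gas.

\end{document}
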